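\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Wr}{\,{\rm Wr}\,}
\newcommand{\wre}{\,{\rm wr}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{An almost isometric embedding theorem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h_1,h_2,\dots$ be the nontrivial elements of a countable group $H$ with a length function $\ell$. We embed $H$ in a $2$-generated group $G$ in which $h_i$ has word length between $\ell(h_i)$ and $\ell(h_i)+O(\log i)$. The order of this error is optimal. The group $G$ has a normal subgroup that locally embeds in direct powers of $H$, with solvable quotient of derived length at most $3$. This strengthens a theorem of Olshanskii and Osin: for length functions of at most exponential growth the distortion can be made arbitrarily close to $1$, and the derived length of a solvable group increases by at most $3$ instead of $4$. We also obtain bi-Lipschitz embeddings in the class of periodic groups.
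\end{abstract}

\section{Introduction}

Two generators suffice to accommodate any countable group, as Higman, B.H. Neumann and H. Neumann showed in \cite{HNN}. Later refinements of their theorem prescribe either the algebraic properties of the ambient group or the metric that it induces on the subgroup.

On the algebraic side, the basic tool is the wreath product. B.H. Neumann and H. Neumann \cite{NN} used it to embed every countable solvable group of derived length $d$ in a $2$-generated one of derived length at most $d+2$. The bound $d+1$ fails for every $d\ge1$; see \cite{MO}. The method was developed by P. Hall \cite{Hall}, and Phillips \cite{P} adapted it to periodic groups.

On the metric side, call $\ell\colon H\to\{0\}\cup[1,\infty)$ a \emph{length function} if it vanishes exactly at $1$ and satisfies $\ell(h^{-1})=\ell(h)$ and $\ell(gh)\le\ell(g)+\ell(h)$. It has \emph{at most exponential growth} if, for some $a$,
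\begin{equation}\label{ex}
\#\{h\in H\mid \ell(h)\le r\}\le a^r\qquad\text{for all } r\ge1 .
\end{equation}
The word length $|\cdot|_X$ of a finitely generated group restricts to such a function on every subgroup. Olshanskii \cite{Ols} proved by small cancellation that, up to bi-Lipschitz equivalence, all of them arise in this way.

The two directions were combined by Olshanskii and Osin. Let $\mathcal E(H)$ consist of the groups whose finitely generated subgroups embed in finite direct powers of $H$. By \cite[Theorem 1.1]{OO}, if $\ell$ satisfies (\ref{ex}), then $H$ embeds in a group $G$ with a finite generating set $X$ so that $c|h|_X\le\ell(h)\le|h|_X$ on $H$ for some $c>0$. Moreover, there is a normal series $G_1\lhd G_2\lhd G$ in which $G_1$ is abelian, $G_1\cap H=\{1\}$, $G_2/G_1\in\mathcal E(H)$, and $G/G_2$ is solvable of derived length at most $3$. For solvable $H$ this gives derived length $d+4$ (cf. \cite{DO}), the best bound known to us. Related wreath product embeddings, which do not prescribe a length function, appear in \cite{BE,DS}.

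In this paper we remove the subgroup $G_1$, drop the growth hypothesis, and replace the multiplicative error by an additive one.

\begin{thm}\label{main}
Let $H$ be a countable group with a length function $\ell$, and let $h_1,h_2,\dots$ be any list of its nontrivial elements without repetitions. For every even $k\ge2$, there is a group $G\ge H$ generated by a set $X$ of $k$ elements with the following properties.
\begin{enumerate}
\item[(a)] For every $i$, we have $\ell(h_i)\le |h_i|_X\le \ell(h_i)+16\log_k i+32$.
\item[(b)] $H$ lies in a normal subgroup $N\in\mathcal E(H)$ of $G$ such that $G/N$ is solvable of derived length at most $3$.
\end{enumerate}
\end{thm}

A map between metric spaces has \emph{distortion at most $D$} if, for some $\lambda>0$, it multiplies every distance by a factor between $\lambda$ and $D\lambda$. We equip $H$ with the metric $\ell(g^{-1}h)$.

\begin{cor}\label{cor1}
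If $\ell$ satisfies (\ref{ex}), then for every $\lambda\ge1$ and every even $k\ge 2$ there is a group $G\ge H$ with a $k$-element generating set $X$ that satisfies (b) and
$$\lambda\ell(h)\le|h|_X\le(\lambda+16\log_k a)\,\ell(h)+32\qquad(h\in H).$$
In particular, for every $\e>0$, $H$ embeds with distortion at most $1+\e$ in a $2$-generated group satisfying (b).
\end{cor}

Taking $\lambda=1$ recovers the theorem of \cite{OO}, with $G_1=\{1\}$. Every property that passes from $H$ to $G$ there does so here, and there are new ones.

\begin{cor}\label{cor2}
In Theorem \ref{main}, if $H$ is solvable of derived length $d$, then $G$ is solvable of derived length at most $d+3$. If $H$ is amenable, elementary amenable, sofic, or has the Haagerup property, then the same holds for $G$.
\end{cor}

The absence of $G_1$ matters for the Haagerup property, which is not preserved by extensions with abelian kernel.

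The error in part (a) has the right order in both $i$ and $k$, even among all finitely generated overgroups. The next statement shows this, and also shows that distortion exactly $1$ is unattainable.

\begin{prop}\label{sharp}
The free abelian group $H$ of countably infinite rank has a length function $\ell$ of at most exponential growth and a list $h_1,h_2,\dots$ with the following property. If $G\ge H$ is generated by a set $X$ of $k$ elements, $\lambda>0$, and $|h|_X\ge\lambda\ell(h)$ on $H$, then for every $m\ge 1$,
$$\max_{i\le 2m}\big(|h_i|_X-\lambda\ell(h_i)\big)\ge\log_{2k}m-2 .$$
\end{prop}

Our construction follows the scheme of \cite{NN,Hall,OO}: elements of $H$ become commutators of step functions, and these functions are placed on a sparse subset of a second group. In \cite{OO}, the lower bound on word length comes from a metric Magnus embedding, which is the source of $G_1$. Here it comes from two other devices. First, each step function is paired with its own direction in a free abelian group, so that it has to be used twice in order to produce an element of $H$. Second, it is stored at the end of its own corridor in a lamplighter group, so that every visit to it has a prescribed cost.

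Precise control of the metric yields solvable groups with very rich geometry.

\begin{cor}\label{cor3}
There is a $2$-generated solvable group of derived length at most $4$ in which every finite metric space embeds with distortion arbitrarily close to $1$.
\end{cor}

An infinite periodic group $G$ cannot satisfy (b) with $H$ abelian of finite exponent, and the groups constructed in \cite{OO} always have elements of infinite order. A variant of our argument nevertheless gives a metric version of Phillips' theorem.

\begin{thm}\label{per}
Let $H$ be a periodic group with a length function $\ell$ of at most exponential growth. Then $H$ embeds in a finitely generated periodic group $G$ whose word length, restricted to $H$, is bi-Lipschitz equivalent to $\ell$. One can arrange that $G$ is a $p$-group if $H$ is, and amenable if $H$ is.
\end{thm}

One parameter remains undetermined. The optimal derived length for bi-Lipschitz embeddings of solvable groups is now either $d+2$ or $d+3$, and we do not decide which. Proposition \ref{barrier} shows that $d+2$ cannot be reached by the two-step wreath product of \cite{NN}, even for cyclic $H$. It does not exclude other constructions.

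\begin{prob}
Is every length function of at most exponential growth on an abelian group induced, up to bi-Lipschitz equivalence, by an embedding in a finitely generated solvable group of derived length at most $3$?
\end{prob}

\section{Preliminary results}

We write $[x,y]=xyx^{-1}y^{-1}$. The unrestricted wreath product $A\Wr B$ is the semidirect product of the group $A^B$ of all functions $B\to A$ with $B$, where $(b\varphi b^{-1})(y)=\varphi(yb)$. Using only finitely supported functions gives the restricted product $A\wre B$. For $g\in A$, let $\delta(g)\in A^B$ be the function with value $g$ at the identity of $B$ and value $1$ elsewhere.

Products in $A\Wr B$ can be read from a graph. Given a set $Y\subseteq A\Wr B$, take $B$ as the vertex set. For every $y\in B$ and $\varphi b\in Y$, draw an edge from $y$ to $yb$ with \emph{label} $\varphi(y)$. An edge traversed backwards has the inverse label, and the label of a path is the ordered product of the labels of its steps. Induction on word length gives the following \emph{path rule}.

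\medskip
\noindent\emph{If a word in $Y^{\pm1}$ represents $\varphi b$, then the path that starts at $y$ and reads this word ends at $yb$ and has label $\varphi(y)$.}
\medskip

We also need an observation from \cite{OO}.

\begin{lem}\label{E}
For any set $T$, the group of functions $T\to H$ with finite range belongs to $\mathcal E(H)$.
\end{lem}

\begin{proof}
Finitely many such functions are constant on the parts of a common finite partition of $T$. Evaluation on the parts embeds the group they generate in a finite power of $H$.
\end{proof}

For the rest of this section and in the next one, $H$, $\ell$, $(h_i)$ and $k$ are as in Theorem \ref{main}. Positive indices $i$ range over the given list, which may be finite.

\paragraph{Step functions in independent directions.}
Let $C$ be the free abelian group, written additively, with basis $e_0,e_1,e_2,\dots$. For $i\ge1$, let $\varphi_i\colon C\to H$ be equal to $h_i$ on the ray $\{e_0,2e_0,3e_0,\dots\}$ and to $1$ elsewhere. Put
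$$\alpha_0=e_0,\qquad \alpha_i=\varphi_ie_i\quad(i\ge1),\qquad K=\langle\alpha_0,\alpha_1,\dots\rangle\le H\Wr C .$$
Every element of $K\cap H^C$ is a finite product of translates of the functions $\varphi_i^{\pm1}$, so it has finite range.

\begin{lem}\label{K}
\begin{enumerate}
\item[(a)] $[\alpha_0,\alpha_i]=\delta(h_i)$ for all $i\ge1$.
\item[(b)] If $h\in H$ and $\delta(h)=\alpha_{i_1}^{m_1}\cdots\alpha_{i_s}^{m_s}$ with arbitrary integers $m_j$, then
$$2\ell(h)\le\sum_{j\,:\,i_j\ne0}\ell(h_{i_j}).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The commutator is the function $y\mapsto\varphi_i(y+e_0)\varphi_i(y)^{-1}$. It equals $h_i$ at $0$ and $1$ elsewhere.

(b) By the path rule, the product defines a closed path in $C$ based at $0$ with label $h$. The edges with nontrivial labels go from $ne_0$ to $ne_0+e_i$, where $n,i\ge1$, and have label $h_i$. In particular, each of them has an endpoint in $\Z e_0$.

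For $i\ge1$, call a step an \emph{$i$-ascent} if it changes the $e_i$-coordinate from $0$ to $1$, and an \emph{$i$-descent} if it changes this coordinate from $1$ to $0$. These steps alternate, beginning with an ascent and ending with a descent. Pair each $i$-ascent with the next $i$-descent. The $e_i$-coordinate is monotone along each factor $\alpha_i^{m}$ and constant along all other factors. Thus, if $\nu_i$ factors have index $i$, there are at most $\nu_i/2$ such pairs.

Every step with a nontrivial label belongs to exactly one pair. In a pair of index $i$, the ascent has label $1$ or $h_i$ and the descent has label $1$ or $h_i^{-1}$. All vertices between these two steps have positive $e_i$-coordinate, so all steps strictly between them have label $1$. Hence, if both labels in a pair are nontrivial, they are adjacent in the sequence of nontrivial labels and cancel. After these cancellations, $h$ is a product in which $h_i^{\pm1}$ is contributed at most once by each pair of index $i$. Therefore $\ell(h)\le\sum_{i\ge 1}\nu_i\ell(h_i)/2$.
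\end{proof}

\paragraph{Corridors in a lamplighter group.}
We describe the metabelian group $M\cong\Z_k\wre\Z$ as the set of pairs $(\omega,p)$, where $\omega\colon\Z\to\Z_k$ is finitely supported and $p\in\Z$ is the \emph{position}. The product is
$$(\omega,p)(\omega',p')=(\omega+\omega'(\,\cdot-p),\,p+p').$$
Right multiplication by $t=(0,1)$ increases the position by one. For $z\in\Z_k$, let $c_z$ be the element whose action by right multiplication adds $z$ to $\omega(p)$. The $k$ elements $t$ and $c_z$ $(z\ne0)$ generate $M$, and paths in $M$ will be taken with respect to them. The element $c=c_{k/2}$ has order $2$.

Let $d_i=\lfloor\log_k i\rfloor+1$ be the number of digits of $i$ in base $k$. Form a string $\kappa_i$ of length $2d_i$ by inserting $1$ after the last digit and $0$ after each of the others. This is a standard prefix code: the first $1$ in an even place marks the end, so $\kappa_j$ is not a prefix of $\kappa_i$ for $j\ne i$. At most $d_i+1$ entries of $\kappa_i$ are nonzero.

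Let $\omega_i$ spell $\kappa_i$ on $\{1,\dots,2d_i\}$ and vanish elsewhere. For $i\ge1$, set
$$n_i=\lceil\ell(h_i)/4\rceil+d_i,\qquad x_i=(\omega_i,\,2d_i+n_i),$$
$$T_i=\{(\omega,p)\mid p>2d_i\ \text{ and }\ (\omega(1),\dots,\omega(2d_i))=\kappa_i\}.$$
Finally, put $x_0=1$ and $P=\{x_i,\,x_ic\mid i\ge0\}$.

\begin{lem}\label{M}
Let $i\ge1$.
\begin{enumerate}
\item[(a)] The set $T_i$ contains $x_i$ and $x_ic$, but neither $1$ nor $c$. For $j\ne i$, the sets $T_i$ and $T_j$ are disjoint and are not joined by an edge. A path from outside $T_i$ to $x_i$ has length at least $n_i$.
\item[(b)] There is a path from $1$ to $x_i$ of length at most $n_i+3d_i+1$ that uses only positive letters and never reads $c$ starting from any of the vertices $x_0,x_1,\dots$.
\item[(c)] If $y\in P$ and $yx_i\in P$, then $y=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first assertion is clear, and disjointness follows from the prefix property. Since $T_ic_z=T_i$ for all $z$, a path can enter $T_i$ only by a $t$-step from a vertex $(\omega,2d_i)$ where $\omega$ spells $\kappa_i$ on $\{1,\dots,2d_i\}$. By the prefix property, this vertex lies in no $T_j$. Its position differs from that of $x_i$ by $n_i$.

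(b) Read the word $tc_{\kappa_i(1)}\,tc_{\kappa_i(2)}\cdots tc_{\kappa_i(2d_i)}\,t^{n_i}$, omitting the factors $c_0$. Its length is as required. Each letter $c$ is read from a vertex $(\omega,p)$ such that $1\le p\le2d_i$ and $\omega$ agrees with $\kappa_i$ on $\{1,\dots,p-1\}$. This vertex is not $x_0$. If it were $x_j$ with $j\ge1$, then $2d_j<p$, and $\kappa_j$ would be a proper prefix of $\kappa_i$.

(c) The position of $yx_i$ is positive, so $yx_i\in\{x_j,x_jc\}$ for some $j\ge1$. The first components of these two elements vanish at $0$, while that of $cx_i$ does not. Hence $y\ne c$. Suppose that $y\in\{x_m,x_mc\}$ with $m\ge1$. Right multiplication by $x_i$ changes $\omega$ only to the right of the current position, and it increases the position. Thus $yx_i\in T_m$, which forces $j=m$. But the position of $yx_i$ is larger than that of $x_m$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

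\paragraph{The construction.}
Define $f\colon M\to K$ by $f(x_i)=\alpha_i$ for $i\ge0$, and $f(y)=1$ for all other $y$. Put
$$u=fc,\qquad X=\{t,u\}\cup\{c_z\mid z\ne0,\,k/2\},\qquad G=\langle X\rangle\le K\Wr M .$$
Then $\#X=k$. The graph of the path rule for $X$ is the Cayley graph of $M$, with $u$ in the role of $c$. The only edges that may have nontrivial labels are the $u$-edges $E_i$ from $x_i$ to $x_ic$, and $E_i$ has label $\alpha_i$. The $u$-edge from $x_ic$ to $x_i$ is a different edge, with label $1$.

By Lemma \ref{K}(a), the map $h\mapsto\delta(\delta(h))$ is an injective homomorphism $H\to K\Wr M$. We identify $H$ with its image.

\paragraph{The proof.}
We first estimate the word length from above and then from below.

\begin{lem}\label{up}
For every $i\geq 1$, we have $h_i\in G$ and $|h_i|_X\le\ell(h_i)+16\log_k i+32$.
\end{lem}

\begin{proof}
As $c^2=1$, the element $u^2$ is the function $y\mapsto f(y)f(yc)$. It is trivial outside $P$ and equals $\alpha_j$ at $x_j$ and $x_jc$.

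Replace $c$ by $u$ in the word from Lemma \ref{M}(b). The resulting word represents an element $g=\psi x_i\in G$ with $\psi\in K^M$, and $\psi(1)=1$ by the path rule. The conjugate $gu^2g^{-1}$ is the function
$$y\mapsto\psi(y)\,u^2(yx_i)\,\psi(y)^{-1}.$$
By Lemma \ref{M}(c), its support meets that of $u^2$ at most in $1$, where its value is $\alpha_i$. Hence $[u^2,gu^2g^{-1}]$ is trivial outside $1$ and has value $[\alpha_0,\alpha_i]=\delta(h_i)$ at $1$. This commutator is therefore $h_i$, and
$$|h_i|_X\le4(n_i+3d_i+1)+8=4\lceil\ell(h_i)/4\rceil+16d_i+12\le\ell(h_i)+16\log_k i+32 .\qedhere$$
\end{proof}

\begin{lem}\label{low}
For every $h\in H$, we have $\ell(h)\le|h|_X$.
\end{lem}

\begin{proof}
A shortest word for $h$ defines a closed path in $M$ based at $1$, of length $|h|_X$ and with label $\delta(h)$. Cut it at all vertices outside $\bigcup_i T_i$. By Lemma \ref{M}(a), the pieces are of two kinds.

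A piece of the first kind is a single edge with both ends outside $\bigcup_iT_i$. Its label is $1$ or $\alpha_0^{\pm1}$. A piece of the second kind has all its interior vertices in one $T_i$, so its label is a power of $\alpha_i$. If this power is nontrivial, the piece visits $x_i$, and its length is at least $2n_i\ge\ell(h_i)/2$.

Multiplying the nontrivial labels of the pieces, we obtain $\delta(h)=\alpha_{i_1}^{m_1}\cdots\alpha_{i_s}^{m_s}$ with
$$\sum_{j\,:\,i_j\ne0}\ell(h_{i_j})\le2|h|_X .$$
Now apply Lemma \ref{K}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemmas \ref{up} and \ref{low}. For (b), note that the projection $K\to C$ induces a homomorphism $G\to C\Wr M$. Let $N$ be its kernel. Then $H\le N$, and $G/N$ is solvable of derived length at most $3$, since $C$ is abelian and $M$ is metabelian.

Every $g\in N$ is a function $M\to K\cap H^C$. We claim that it has finite support. Represent $g$ by a word of length $n$, and suppose that the path reading this word from $y$ traverses both $E_j$ and $E_i$ for some $0\le j<i$. By Lemma \ref{M}(a), we have $n\ge n_i>\log_k i$. Thus $y$ is within distance $n$ of one of the finitely many points $x_i$ with $i<k^n$. For all other $y$, the path rule gives $g(y)=\alpha_i^m$ for some $i\ge0$ and $m\in\Z$. The image $me_i$ of $g(y)$ in $C$ is zero, so $g(y)=1$. This proves the claim.

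Each value $g(y)$ is a function $C\to H$ with finite range. Hence $N$ embeds in the group of functions $M\times C\to H$ with finite range, and $N\in\mathcal E(H)$ by Lemma \ref{E}.
\end{proof}

\section{Applications and limitations}

\paragraph{Distortion and inherited properties.}

\begin{proof}[Proof of Corollary \ref{cor1}]
List the nontrivial elements so that $\ell(h_i)$ is non-decreasing. Then $i\le a^{\ell(h_i)}$, so $\log_k i\le\ell(h_i)\log_k a$. Applying Theorem \ref{main} to $\lambda\ell$ gives the required inequalities. Since $\ell(h)\ge1$ for $h\ne1$, the distortion for $k=2$ is at most $1+(16\log_2a+32)/\lambda$, which tends to $1$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The group $N$ satisfies all identities of $H$, which gives the first assertion. Each of the four other classes of countable groups is closed under subgroups, finite direct products, increasing unions, and extensions with solvable quotient. This is classical for amenable and elementary amenable groups; see \cite{ES} for sofic groups and \cite[Section 6.1]{CCJJV} for the Haagerup property. If $H$ belongs to such a class, then so does $N$, and hence so does $G$.
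\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $H=\bigoplus_{n\ge1}\Z^n$, and fix a list of its nonzero elements. Choose $I_n$ so that every nonzero $y\in\Z^n$ with $\|y\|_\infty\le n$ occurs among the first $I_n$ terms. Put
$$\lambda_n=n(16\log_2I_n+32),\qquad \ell\big((y_n)_n\big)=\sum_n\lambda_n\|y_n\|_\infty,$$
and apply Theorem \ref{main} with $k=2$. The group $G$ has derived length at most $4$. If $y\ne y'$ belong to the cube $\{0,\dots,n\}^n\subset\Z^n$, their distance in $G$ lies between $\lambda_n\|y-y'\|_\infty$ and $(1+1/n)\lambda_n\|y-y'\|_\infty$.

A metric space with $m\ge2$ points and diameter $D$ embeds isometrically in $([0,D]^m,\|\cdot\|_\infty)$ by means of its distance functions. For $n\ge m$, multiply the coordinates by $n/D$, round them down, and append zeros. This maps the space into the above cube and changes the rescaled distances by at most $1$. The distortion of the resulting map to $G$ tends to $1$ as $n\to\infty$.
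\end{proof}

\paragraph{Periodic groups.}
The directions $e_i$ can no longer have infinite order. We make them finite, and let the step functions run along a ray in an infinite periodic group.

\begin{proof}[Proof of Theorem \ref{per}]
Replacing $\ell$ by $\lceil\ell\rceil$, we may assume that it is integer-valued. List the elements $h_i$ so that $\ell(h_i)$ is non-decreasing; then $i\le a^{\ell(h_i)}$. Fix a prime $p$, equal to the given one if $H$ is a $p$-group. Grigorchuk \cite{Gri} constructed an infinite finitely generated $p$-group $\Gamma_0$ of subexponential growth. Hence $\Gamma=\Z_p\wre\Gamma_0$ is a finitely generated amenable $p$-group of exponential growth. Let $S\not\ni1$ be a finite symmetric generating set of $\Gamma$.

\emph{Step 1.} Choose a geodesic ray $y_0=1,y_1,y_2,\dots$ in $\Gamma$, and write $y_{n+1}=y_ns_n$ with $s_n\in S$. For $s\in S$, let $\varphi_{i,s}\colon\Gamma\to H$ equal $h_i$ on $\{y_{n+1}\mid s_n=s\}$ and $1$ elsewhere. Put also $\varphi_{i,1}=1$. The functions $s\varphi_{i,s}s^{-1}$, $s\in S$, multiply to the function equal to $h_i$ on $\{y_0,y_1,\dots\}$ and to $1$ elsewhere. The functions $\varphi_{i,s}$ do the same with $y_0$ omitted. All of them commute, so
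$$\prod_{s\in S}[s,\varphi_{i,s}]=\delta(h_i).$$

Let $L\le H\Wr\Gamma$ consist of the elements $\varphi\gamma$ such that $\varphi$ has finite range. Let $C$ be the elementary abelian $p$-group with basis $e_1,e_2,\dots$. Put $K=L\wre C$, and identify $L$ with $\delta(L)\le K$. For $j=(i,s)$ with $s\in S\cup\{1\}$, set
$$\beta_j=\varphi_{j}e_i\varphi_{j}^{-1},\qquad \ell_j=\ell(h_i).$$
Each $\beta_j$ has order $p$. We have $\beta_{i,s}\beta_{i,1}^{-1}=\varphi_{i,s}\cdot e_i\varphi_{i,s}^{-1}e_i^{-1}$, and the second factor commutes with $L$. Thus
\begin{equation}\label{comm}
\prod_{s\in S}[s,\beta_{i,s}\beta_{i,1}^{-1}]=\delta(h_i).
\end{equation}

Suppose that $\delta(h)\in L$ is written as a product, in some order, of elements of $\Gamma\le L$ and of powers $\beta_{j_1}^{m_1},\dots,\beta_{j_r}^{m_r}$. Expand each power as $\varphi_je_i^m\varphi_j^{-1}$, and apply the path rule first in $K$ and then in $L$. We obtain $h$ as a product to which each $\varphi_{i,s}^{\pm1}$ contributes $1$ or $h_i^{\pm1}$. Therefore
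\begin{equation}\label{syl}
\ell(h)\le2(\ell_{j_1}+\dots+\ell_{j_r}).
\end{equation}

\emph{Step 2.} Choose points $x_j\in\Gamma$, in order of increasing $i$, so that $x_j$ is at distance at least $\ell_j$ from $1$ and from all earlier points. At most
$$(\#S+1)\,a^{\ell_j}\cdot(\#S+1)^{\ell_j}\le\big((\#S+1)^2a\big)^{\ell_j}$$
candidates are excluded. As $\Gamma$ has exponential growth, we can take $|x_j|_S\le D\ell_j$ for a constant $D$. Distinct points $x_j,x_{j'}$ are at distance at least $\max(\ell_j,\ell_{j'})$.

Define $f\colon\Gamma\to K$ by $f(x_j)=\beta_j$ and $f=1$ elsewhere. For $s\in S$, let $b_s\colon \Gamma\to K$ have value $s\in L$ at $1$ and be trivial elsewhere. Let $G\le K\Wr\Gamma$ be generated by $X=S\cup\{f\}\cup\{b_s\mid s\in S\}$. We identify $h\in H$ with the function on $\Gamma$ that has value $\delta(h)\in L$ at $1$ and is trivial elsewhere.

The function $f_j=x_jfx_j^{-1}$ has value $\beta_j$ at $1$. By (\ref{comm}), we get $h_i=\prod_{s\in S}[b_s,f_{i,s}f_{i,1}^{-1}]$, so
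$$|h_i|_X\le\#S\,(8D+6)\,\ell(h_i).$$
Conversely, a shortest word for $h$ defines a closed path at $1$. Nontrivial labels occur only on loops at $1$, where they lie in $\Gamma$, and on loops at the points $x_j$, where they are $\beta_j^{\pm1}$. Divide the sequence of nontrivial labels into maximal runs read at a single vertex. A run at $x_j$ is separated by at least $\ell_j$ steps from the previous run, or from the start of the path if it is the first run. Hence (\ref{syl}) gives $\ell(h)\le2|h|_X$.

\emph{Step 3.} Let $G_0=G\cap K^\Gamma$, and let $G_1$ be its subgroup of finitely supported functions. For every $n$, all but finitely many balls of radius $n$ in $\Gamma$ avoid $1$ and contain at most one point $x_j$. By the path rule, for any $g,g'\in G_0$ and all but finitely many $y$, the values $g(y)$ and $g'(y)$ lie in a common subgroup $\langle\beta_j\rangle$. Thus $G_0/G_1$ is an elementary abelian $p$-group.

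Further, $G/G_0\cong\Gamma$, the group $G_1$ embeds in a restricted direct power of $K=L\wre C$, and $L$ is an extension of a group from $\mathcal E(H)$ by $\Gamma$. So $G$ is obtained from $H$, $\Gamma$ and $\Z_p$ by taking subgroups, extensions and directed unions. These operations preserve the classes of periodic groups, $p$-groups, and amenable groups.
\end{proof}

\paragraph{The error term.}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $v_1,v_2,\dots$ be a basis of $H$, and set $\ell(\prod_jv_j^{m_j})=\sum_jj|m_j|$. There are $2\cdot3^{n-1}$ compositions of $n$ with signed parts, so (\ref{ex}) holds with $a=3$. Take any list with $h_{2j}=v_j$.

Let $E\ge0$ be the maximum in the statement, and choose shortest words $U_1,\dots,U_m$ for $v_1,\dots,v_m$. If $i\ne j$ and the words $U_i,U_j$ have a common prefix of length $r$, then
$$\lambda(i+j)\le|v_i^{-1}v_j|_X\le\lambda(i+j)+2E-2r,$$
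so $r\le E$. Hence the words remain distinct when the longer ones are truncated to $\lfloor E\rfloor+1$ letters. There are at most $(2k)^{E+2}$ words of at most this length, so $m\le(2k)^{E+2}$.
\end{proof}

\paragraph{The derived length.}
Our group lies in $(H\Wr C)\Wr M$, and the third step of the solvable quotient appears because $M$ is not abelian. This cannot be avoided by a better choice of the two groups. The proof is a pigeonhole argument on a F\o lner set, like the standard proof of the Ore condition for amenable groups.

\begin{prop}\label{barrier}
The infinite cyclic group $H$ has a length function $\ell$ of at most exponential growth with the following property. Let $C$ be amenable, and let all finitely generated subgroups of $B$ have subexponential growth. Identify $H$ with $\delta(\delta(H))\le(H\Wr C)\Wr B$. If a finite subset $X$ of this wreath product generates a group containing $H$, then $|h|_X/\ell(h)$ is unbounded on $H\setminus\{1\}$.
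\end{prop}

\begin{proof}
Let $H=\langle v\rangle$. Apply Theorem \ref{main} to the length function equal to $1$ on $H\setminus\{1\}$ and to a list with $h_{2j}=v^{2^j}$. Let $\ell$ be the restriction to $H$ of the resulting word length. It has at most exponential growth, and $\ell(v^{2^j})=O(\log j)$ as $j\to\infty$.

Suppose that $|h|_X/\ell(h)$ is bounded. Then there is $D$ such that, for all $m\ge2$, the elements $v^{2^j}$ with $1\le j\le m$ have length at most $n=\lceil D\log m\rceil$. Consider the labels of the edges that start in the ball of radius $n$ about $1$ in the graph on $B$. They are elements $\psi_1g_1,\dots,\psi_qg_q$ of $H\Wr C$, with $\psi_r\in H^C$ and $g_r\in C$, and $q=m^{o(1)}$ by the assumption on $B$. Each $\delta(v^{2^j})$ is a product of at most $n$ of these elements and their inverses.

Write $H$ additively as $\Z$, and let $\chi$ be the indicator function of $1\in C$. The path rule gives integers $\xi_j(r,d)$ with $\sum_{r,d}|\xi_j(r,d)|\le n$ and
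$$2^j\chi(y)=\sum_{r=1}^q\sum_{d\in C}\xi_j(r,d)\,\psi_r(yd)\qquad(y\in C).$$
Let $\Delta$ be the finite set of all $d$ that occur with a nonzero coefficient. By amenability, there is a nonempty finite set $\Phi\subseteq C$ with $\#(\Phi\Delta)\le2\,\#\Phi$. For a function $\sigma\colon\{1,\dots,m\}\times\Phi\to\{0,1\}$, put
$$\eta_\sigma(r,z)=\sum_{j=1}^m\sum_{y\in\Phi}\sigma(j,y)\,\xi_j(r,y^{-1}z)\qquad(1\le r\le q,\ z\in\Phi\Delta).$$
These are integers of absolute value at most $mn$. For every $w\in\Phi$, we have
$$\sum_{r,z}\eta_\sigma(r,z)\,\psi_r(w^{-1}z)=\sum_{j,y}\sigma(j,y)\,2^j\chi(w^{-1}y)=\sum_j\sigma(j,w)\,2^j .$$
Thus $\eta_\sigma$ determines $\sigma$, and counting gives $2^{m\#\Phi}\le(2mn+1)^{2q\#\Phi}$. Hence $m\le2q\log_2(2mn+1)=m^{o(1)}$, which is false for large $m$.
\end{proof}

\end{document}
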